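\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{examples}[thm]{Examples}
\newtheorem{remarks}[thm]{Remarks}
\newtheorem{schol}[thm]{Scholium}
\numberwithin{equation}{section}

\newcommand{\tT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\ga}{\mathfrak a}
\newcommand{\gm}{\mathfrak m}
\newcommand{\gp}{\mathfrak p}
\newcommand{\vrp}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\gs}{\mathrel{\models_{\mathrm{gs}}}}
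\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Supertropical ideals and supervaluations]
{Supertropical ideals and supervaluations on skew fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14T10, 16Y60, 16W60; Secondary: 05B35, 51A05}
\keywords{Supertropical algebra, supervaluations, tropical ideals,
realizability, skew fields, Hodge index theorem}

\begin{abstract}
A strong supervaluation on a skew field $D$ carries every left ideal of
Laurent polynomials over $D$ to a set of supertropical polynomials
obeying an elimination law. For a real valuation one obtains a tropical
ideal in the sense of Maclagan and Rinc\'on. We determine the image of
this correspondence: a tropical or supertropical ideal comes from a skew
field if and only if it admits a product with three tropical lines. The
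skew field and the supervaluation are constructed from the product.

As applications we describe all matroids whose Bergman fan, multiplied
by three tropical lines, is the variety of a tropical ideal, and we
extend the Hodge index obstruction from tropicalizations to Boolean
tropical ideals admitting such a product.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section*{Introduction}

Tropical geometry begins by applying a valuation $v$ to the coefficients
of a polynomial. By Kapranov's Lemma, the zeros of the polynomial are
then mapped into the corner locus of its image. Since $v(a)$ and $v(b)$
do not determine $v(a+b)$ when they agree, Izhakian, Knebusch and Rowen
\cite{IKR} refined valuations to \textbf{supervaluations} $\vrp$, with
values in a supertropical semiring, and derived Kapranov's Lemma from
the single rule
\[
\vrp(a)+\vrp(b)\gs\vrp(a+b).
\]
Their goal was an algebra adequate for tropical geometry. To judge how
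much this algebra captures, one needs a converse to their construction.
\emph{Which systems of supertropical polynomials arise from an ideal by
way of a supervaluation?} We answer this question, allowing the
coefficients to lie in a skew field.

One necessary condition is familiar. A monomial common to two members of
an ideal can be eliminated, and this remains visible after applying
$\vrp$. For real valuations, Maclagan and Rinc\'on \cite{MR1}, building
on \cite{GG}, made this law the definition of a \textbf{tropical ideal}.
Tropical ideals have Hilbert polynomials and balanced varieties
\cite{MR1,MR2}, but many of them come from no field \cite{MR1,AR}. In
\S1 we state the law in terms of $\gs$, and obtain \textbf{supertropical
ideals} over any supertropical semifield.

A second necessary condition is that one can adjoin a new independent
variable $y$ together with the sum $1+y$. Geometrically, one forms the
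product with a tropical line. We say that an ideal \textbf{admits free
sums} if this can be done for three variables at once. Our main result,
Theorem~\ref{main}, says that the two conditions are also sufficient:
\begin{quote}
\emph{A supertropical ideal admits free sums if and only if it is the
image of a left ideal of Laurent polynomials under a tangible strong
supervaluation on a skew field.}
\end{quote}
No assumption is made on the dimension of the ideal or on the value
group. Skew fields cannot be avoided, already for ideals defining the
tropical line (Examples~\ref{examples}). The theorem also sets a limit
on tropical scheme theory: a class of tropical ideals in which one can
take products with the tropical line consists of tropicalizations over
valued skew fields.

The closest earlier work concerns matroids. Las Vergnas \cite{LV} showed
that the V\'amos matroid has no tensor product with the three point line
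$U_{2,3}$. B\'erczi, Geh\'er, Imolay, Lov\'asz, Padr\'o and Schwarcz
\cite{BG+} proved that a connected matroid is representable over a skew
field iff it can be tensored $k$ times with $U_{2,3}$ for every $k$, and
that no computable bound on $k$ suffices. Their way of producing the
intersection of two flats from a tensor product, followed by an appeal
to the Veblen--Young theorem, is the starting point of \S4. Three
further things are needed here. In \S3 we draw an infinite tree of
triangles in the plane of exponents of two variables; this is why a
fixed number of lines is enough. In \S4 we make the intersections
canonical, so that they respect both multiplication by monomials and the
supertropical coefficients. In \S5 we recover the supervaluation, in the
spirit of Dress and Wenzel \cite{DW}, and enlarge the skew field so that
the monomials act by commuting linear maps.

The last two sections concern the question of Draisma and Rinc\'on
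\cite{DR}: which balanced complexes are varieties of tropical ideals?
Their obstruction was the Bergman fan of the V\'amos matroid multiplied
by a tropical line. In \S6 we settle the question for every Bergman fan
multiplied by three tropical lines. The answer is positive exactly when
the matroid is represented by pairwise commuting linear forms over a
skew field. In \S7 we prove a Brunn--Minkowski inequality for modules
over Laurent polynomial rings with skew coefficients. We deduce that a
uniquely balanced two dimensional fan defined by a Boolean tropical
ideal with free sums satisfies the Hodge index theorem. This excludes
the fan of Babaee and Huh \cite{BH}, whatever the multiplicities.

We do not know whether fewer than three lines suffice in
Theorem~\ref{main}, nor whether the Hodge index theorem holds without
free sums.

\section{Supertropical ideals}

Throughout, $U$ is a supertropical semifield \cite[\S3]{IKR}, with ghost
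map $\nu$ and group of tangible elements $\tT$. We need only the
following. The group $\tT$ is abelian, and $\nu$ is a homomorphism from
$\tT$ to an ordered abelian group. We put $\tT_0:=\tT\cup\{0\}$, with
$\nu(0)$ below all other values. For $a,b,c\in\tT_0$ the ghost
surpassing relation of \cite[\S9]{IKR} reads
\[
a+b\gs c\quad\Longleftrightarrow\quad
\begin{cases}
c=a&\text{if }\nu(a)>\nu(b),\\
c=b&\text{if }\nu(a)<\nu(b),\\
\nu(c)\le\nu(a)&\text{if }\nu(a)=\nu(b).
\end{cases}
\]
We fix $\ep\in\tT$ with $\ep^2=1$, to play the role of $-1$. Then
$\nu(\ep)=\nu(1)$.

\begin{defn}
A \textbf{supervaluation} on a skew field $D$ is a multiplicative map
$\vrp:D\to\tT_0$ with $\vrp(0)=0$, $\vrp(1)=1$, $\vrp(-1)=\ep$, and
$\vrp(a)+\vrp(b)\gs\vrp(a+b)$ for all $a,b\in D$.
\end{defn}

For commutative $D$ these are the tangible strong supervaluations of
\cite{IKR} that send $-1$ to $\ep$. We consider no others.

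A \textbf{vector} on a set $A$ is a function $f:A\to\tT_0$ of finite
support, written $f=\sum f_\al\,\al$.

\begin{defn}
A \textbf{subspace} on $A$ is a set $Q$ of vectors, containing $0$ and
stable under multiplication by $\tT$, which obeys the following
elimination law.
\begin{itemize}
\item[(E)] If $f,g\in Q$ and $f_\al=\ep g_\al\ne0$, then there is
$h\in Q$ with $h_\al=0$ such that, for every $\bt\in A$, we have
$f_\bt+g_\bt\gs h_\bt$, and $h_\bt=0$ only if $f_\bt=\ep g_\bt$.
\end{itemize}
The nonzero elements of $Q$ of minimal support are its
\textbf{circuits}.
\end{defn}

All our matroids are finitary, i.e., their circuits are finite. In a
matroid or polymatroid, a family of sets is called \textbf{independent}
if the rank is additive on unions of finite subsets of its members.

\begin{lem}\label{basic}
Let $Q$ be a subspace on $A$.
\begin{enumerate}
\item[a)] Circuits with the same support are proportional. The supports
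of the circuits are the circuits of a matroid on $A$, and every support
of an element of $Q$ is a union of them.
\item[b)] The elements of $Q$ supported in a subset form a subspace,
whose matroid is the restriction. Forgetting the coordinates in
$S\subset A$ gives a subspace $Q/S$, whose matroid is the contraction.
\item[c)] If $Q\subset Q'$ are subspaces with the same matroid, they
have the same circuits.
\end{enumerate}
\end{lem}

\begin{proof}
a): Scale two circuits $f,g$ so that (E) applies. If their supports
agree, then $h=0$, hence $f=\ep g$. If not, then $h\ne0$; this is the
circuit elimination axiom. Now let $f\in Q$ and $f_\bt\ne0$, and take a
circuit $g$ with $\supp g\subset\supp f$. If $g_\bt=0$, elimination
gives an element of smaller support with the same coefficient at $\bt$.
By induction, $\bt$ lies in a circuit within $\supp f$.

b): Both operations preserve (E). By a), the supports in $Q/S$ are
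unions of sets $C\setminus S$, with $C$ a circuit of the matroid, and
each such set occurs.

c): This follows from the proportionality in a), applied to $Q'$.
\end{proof}

\begin{prop}\label{image}
Let $\vrp$ be a supervaluation on $D$, and let $\ga$ be a left linear
subspace of $D^{(A)}$. Then $\tT\vrp(\ga)$ is a subspace on $A$, where
$\vrp$ is applied to each coefficient.
\end{prop}

\begin{proof}
Let $f=a\vrp(F)$ and $g=b\vrp(G)$ satisfy $f_\al=\ep g_\al\ne0$. For
$d:=-F_\al G_\al^{-1}$ we have $\vrp(d)=b/a$, hence $g=a\vrp(dG)$. The
vector $h:=a\vrp(F+dG)$ satisfies (E).
\end{proof}

Let $\Gamma$ be a free abelian group of finite rank, viewed as a group
of Laurent monomials. In the ring $D[\Gamma]$ the monomials are central.

\begin{defn}
A \textbf{supertropical ideal} is a subspace $I$ on $\Gamma$ that is
stable under multiplication by $\Gamma$. We always assume that $I$
contains no monomial. We call $I$ \textbf{realizable over} a skew field
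$D$ if there are a supervaluation $\vrp$ on $D$ and a left ideal
$\ga\subset D[\Gamma]$ such that $I$ and $\tT\vrp(\ga)$ have the same
circuits.
\end{defn}

\begin{remarks}\label{tropical}
i) Let $\tT=\R_{>0}$, with $\nu$ the identity. Then supervaluations are
real valuations in multiplicative notation. The \textbf{tropical ideals}
of \cite{MR1,MR2} are the supertropical ideals closed under
coefficientwise maximum. They are generated by their circuits, so over a
field our notion of realizability is the usual one.

Conversely, the circuits of any supertropical ideal $I$ over this $\tT$
generate a tropical ideal. Indeed, if $f\in I$ is not a circuit and
$f_\bt\ne0$, then $\supp f$ contains the support of a circuit $g$ with
$g_\bt=0$. Scale $g$ so that $g\le f$, with equality at some nonzero
coefficient, and eliminate there. By induction, some circuit is $\le f$
and agrees with $f$ at $\bt$. Together with (E), this gives the valuated
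circuit axioms of \cite{MT}, and the claim follows from the equivalence
of these with the vector axioms, proved there.

ii) Let $\tT=\{1\}$; we call this case \textbf{Boolean}. The circuits of
a supertropical ideal are then just those of a translation invariant
loopless matroid on $\Gamma$. Every such matroid occurs: take the finite
unions of its circuits.
\end{remarks}

\begin{examples}\label{examples}
Both examples are Boolean.

i) Let $\ga$ be the left ideal generated by $z-i-jx$ in
$\mathbb H[x^{\pm1},z^{\pm1}]$, with $\mathbb H$ the quaternions. Modulo
$\ga$ the powers of $x$ are independent, and
\[
xz\equiv ix+jx^2,\qquad z^3\equiv-(i+jx+ix^2+jx^3).
\]
Since $(j,i)$ is not a left multiple of $(i,j)$, the monomials
$1,x^3,z^3,xz$ are independent. Over a field, an ideal containing
$1+ax+bz$ also contains $1+a^3x^3+b^3z^3-3abxz$, cf.\
\cite[Example~2.8]{MR1}. Thus our ideal is realizable over $\mathbb H$
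but over no field.

ii) Place the V\'amos matroid on the standard basis of $\Z^8$. Any two
distinct translates of its five circuit-hyperplanes share at most two
points. So these translates are the circuit-hyperplanes of a translation
invariant paving matroid of rank $4$, cf.\ \cite{AR}. It contains the
V\'amos matroid, and hence is realizable over no skew field.
\end{examples}

\section{Free sums}

Let $I$ be a supertropical ideal on $\Gamma$, and let $y_k,z_k$
$(k=1,2,3)$ be new variables.

\begin{defn}
The ideal $I$ \textbf{admits free sums} if there is a supertropical
ideal $J$ on $\Gamma\times\langle y_1,y_2,y_3,z_1,z_2,z_3\rangle$ with
the following properties.
\begin{itemize}
\item[FS1:] For each $k$, some element of $J$ has support
$\{1,y_k,z_k\}$.
\item[FS2:] The circuits of $J$ supported in
$\Gamma\times\langle y_1,y_2,y_3\rangle$ are precisely the circuits of
$I$ multiplied by monomials in $y_1,y_2,y_3$.
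\end{itemize}
We call $J$ a \textbf{product of $I$ with three tropical lines}.
\end{defn}

FS1 gives the equations of the three lines, and FS2 says that their
coordinates $y_k$ satisfy no relation over $I$. Nothing else is
prescribed.

\begin{thm}\label{main}
A supertropical ideal is realizable over some skew field if and only if
it admits free sums.
\end{thm}

\begin{proof}[Proof of necessity]
Let $\ga$ realize $I$, and put $N:=D[\Gamma]/\ga$. The module
$N[y_1^{\pm1},y_2^{\pm1},y_3^{\pm1}]$ embeds in its localization at the
central elements $1+y_k$. Let $z_k$ act there as $1+y_k$, and apply
Proposition~\ref{image} to the annihilator of the class of $1$.
\end{proof}

\begin{schol}
The same argument produces products with any number of lines. Thus,
once a product with three lines exists, products with every number of
lines exist. For a tropical ideal $I$ we may require $J$ to be a
tropical ideal, by Remark~\ref{tropical}.i. The theorem then
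characterizes the tropicalizations of left ideals over skew fields with
a real valuation.
\end{schol}

Sufficiency occupies \S\S3--5. \emph{Until the end of \S5 we fix a
product $J$.} We put
\[
A:=\Gamma\times\langle y_3,z_3\rangle,
\]
and denote the restriction of $J$ to $A$ by $I'$. It suffices to realize
$I'$, for the resulting left ideal may be intersected with the Laurent
polynomial ring on $\Gamma$. We write $\rk$ for the rank function of the
matroid of $J$, and identify $(i,j)\in\Z^2$ with the monomial
$y_1^iy_2^j$.

\begin{lem}\label{blocks}
The sets $Ap$, $p\in\Z^2$, are independent. The powers of $y_3$ are
independent, and $\{1,y_3,z_3\}$ is a circuit of the matroid of $J$.
\end{lem}

\begin{proof}
By FS1, for every monomial $\mu$, any two of $\mu,\mu y_k,\mu z_k$ span
the third. Hence, after multiplication by a large power of $z_3$, a
finite subset of $Ap$ is spanned by $\Gamma\langle y_3\rangle p$. The
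latter sets are independent by FS2, and so are the powers of $y_3$.
Finally, $z_3$ is parallel neither to $1$ nor to $y_3$, since together
with either it spans a set of rank $2$.
\end{proof}

\section{A tree of triangles}

Let $\Pi:=\{1,2,3,\dots\}$; we call its elements \textbf{positions}. Fix
a map $\pi:\Pi\to\Pi$ with $\pi(j)<2j$ that takes every value infinitely
often. The $j$-th \textbf{triangle} is
\[
(t,t',t''):=(\pi(j),\,2j+1,\,2j).
\]
We call $t$ the parent of the children $t'$ and $t''$. This makes $\Pi$
a tree with root $1$. The \textbf{branch} of a triangle consists of its
two children and all their descendants.

A \textbf{polymatroid} on a set is an integer valued, increasing,
submodular function $\rho$ on the finite subsets, with
$\rho(\emptyset)=0$. We write $\rho(X\mid B):=\rho(X\cup B)-\rho(B)$. We
say that $B$ spans $X$ if this number is $0$, and denote by $\cl B$ the
set of elements spanned by $B$.

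\begin{defn}\label{system}
Let $\cA\supset A$ be a set with an action of $A$ extending
multiplication. A \textbf{system} on $\cA$ consists of a polymatroid
$\rho$ on $\cA\times\Pi$ and, for each finite $B\subset\cA\times\Pi$, a
set $C(B)$ of vectors on $A$, subject to the following axioms. We call
the sets $\cA\times t$ the \textbf{blocks}.
\begin{itemize}
\item[S1:] For each triangle and each $Z\in\cA$, any two of
$(Z,t),(Z,t'),(Z,t'')$ span the third.
\item[S2:] Any two blocks of a triangle are independent. The block at
$t'$ is independent of the union of all blocks outside the branch.
\item[S3:] $C(B)$ is the set of circuits of a subspace whose matroid has
the rank function $X\mapsto\rho(X\times1\mid B)$. If $B\subset B'$, then
$C(B)$ and $C(B')$ are the sets of circuits of two subspaces
$Q\subset Q'$.
\item[S4:] $\rho(\gamma B)=\rho(B)$ and $C(\gamma B)=\gamma C(B)$ for
all $\gamma\in A$.
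\end{itemize}
\end{defn}

Let $X\subset\cA$ be finite. By S1 and S2, any two of the numbers
$\rho(X\times t)$, $\rho(X\times t')$, $\rho(X\times t'')$ have the same
sum. Hence
\[
\rho_0(X):=\rho(X\times t)
\]
does not depend on $t$. Moreover, S3 and Lemma~\ref{basic}.c give
\begin{equation}\label{same}
C(B)=C(B')\quad\text{if $B\subset B'$ and the two matroids agree.}
\end{equation}

We will find a system on $A$ inside $J$. By a \textbf{cell} we mean a
set $R=([i,i+a]\times[j,j+b])\cap\Z^2$ that is a horizontal segment, a
vertical segment, or a unit square. We attach to it the monomial
$m_R:=y_1^iy_2^jz_1^az_2^b$. The corners of a segment are its ends.

\begin{lem}\label{cell}
Let $\al\in A$, and let $R$ be a cell with a corner $p$. Then $\al m_R$
is spanned by $\al R$, and $\al p$ is spanned by $\al m_R$ together with
$\al(R\setminus\{p\})$.
\end{lem}

\begin{proof}
We may take $\al=1$ and $i=j=0$. The first claim follows from FS1 by
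induction. For a segment of length $a$, drop the index $k$. In the same
way, $y^a$ is spanned by $1,z,\dots,z^a$, and the $z^l$ with $l<a$ are
spanned by $1,\dots,y^{a-1}$. Also $1$ is spanned by the monomials
$y^{a-l}z^l$, $0\le l\le a$, and those with $l<a$ are spanned by
$y,\dots,y^a$. For the square,
\[
y_1y_2\in\cl\{y_1,y_1z_2\}\subset\cl\{y_1,z_2,z_1z_2\}
\subset\cl\{y_1,1,y_2,z_1z_2\},
\]
and the other corners are symmetric.
\end{proof}

\begin{construction}
We declare the following points of $\Z^2$ \textbf{live}, and all other
points \textbf{dead}:
\[
p_t:=(t,-2\lfloor t/2\rfloor),\qquad q_j:=(2j,1-2j),\qquad
q_j':=(\pi(j),1-2j)\qquad(t,j\in\Pi).
\]
Read downwards, the live points in column $t$ are $q_{t/2}$ (if $t$ is
even), then $p_t$, and then the $q_j'$ with $\pi(j)=t$ in increasing
order of $j$. For each $j$ we select three cells:
\begin{enumerate}
\item the vertical segment from $q_j'$ to the next live point above it;
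\item the horizontal segment from $q_j'$ to $q_j$;
\item the unit square with lower left corner $p_{2j}$.
\end{enumerate}
The only live points of the two segments are their ends. The live points
of the square are $p_{2j}$, $p_{2j+1}$ and $q_j$. \{Cells may cross at
dead points; this does no harm.\} Let $S$ be the union of the sets $Ap$,
for $p$ dead, and the sets $Am_R$, for $R$ selected.
\end{construction}

\begin{prop}\label{first}
There is a system on $A$ in which $\rho_0=\rk$ and $C(\emptyset)$ is the
set of circuits of $I'$.
\end{prop}

\begin{proof}
Let $\rho$ be the rank function of $J/S$, restricted to the elements
$(\al,t):=\al p_t$. Work in $J/S$. By Lemma~\ref{cell} for the segments,
each of $\al p_{\pi(j)}$, $\al q_j'$, $\al q_j$ spans the other two. The
same lemma for the square now gives S1.

Fix $n$. Let $L$ consist of the $4n+1$ live points
$p_1,\dots,p_{2n+1}$ and $q_j,q_j'$ $(j\le n)$. Let $L'$ consist of the
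points $p_1,p_3,\dots,p_{2n+1}$ and the $3n$ monomials $m_R$ of the
cells with $j\le n$. Thus $|L'|=|L|$. Let $\Delta$ be any finite set of
dead points containing those in these cells. For each $\al\in A$, the
sets $\al(L\cup\Delta)$ and $\al(L'\cup\Delta)$ span each other. Indeed,
the first spans the second by Lemma~\ref{cell}; and, by induction on
$j$, the three cells of index $j$ recover $\al q_j'$, $\al q_j$ and
$\al p_{2j}$ in turn.

For finite $X\subset A$, Lemma~\ref{blocks} therefore gives
\[
\rk\bigl(X(L'\cup\Delta)\bigr)=\rk\bigl(X(L\cup\Delta)\bigr)
=|L'\cup\Delta|\,\rk X.
\]
Every translate of $X$ has rank $\rk X$. So the translates on the left
are independent. As $X$, $n$ and $\Delta$ are arbitrary, the blocks at
odd positions are independent in $J/S$, and each has the rank function
$\rk$.

By S1, the blocks outside a branch are spanned by the odd blocks outside
it. This gives the second part of S2. Suppose that
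$\rho(X\times t)=\rk X$ for the parent $t$ of a triangle. Then
$X\times\{t,t',t''\}$ has rank $2\rk X$. It is spanned by any two of its
three parts, each of which has rank at most $\rk X$. So all three have
rank $\rk X$, and any two are independent. By induction from the root we
obtain S2 and $\rho_0=\rk$.

Let $Q(B)$ be the restriction of $J/(S\cup B)$ to $Aq_1'$, which we
identify with $A$, and let $C(B)$ be its set of circuits. The subspaces
$Q(B)$ increase with $B$. Since $\pi(1)=1$, the elements $\al q_1'$ and
$(\al,1)$ are parallel in $J/S$. This gives S3, and S4 is clear.
Finally, $I'\subset Q(\emptyset)$, and both have the rank function
$\rk$, so Lemma~\ref{basic}.c applies.
\end{proof}

\section{Adjoining meets}

Let $B,B'$ be finite sets in a polymatroid $\rho$. We call a finite set
$F\subset\cl B\cap\cl B'$ a \textbf{meet} of $B$ and $B'$ if
\[
\rho(F)=\rho(B)+\rho(B')-\rho(B\cup B').
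\]
By submodularity, no finite subset of $\cl B\cap\cl B'$ has larger rank.
Hence a meet satisfies
\begin{equation}\label{meet}
\cl F=\cl B\cap\cl B'.
\end{equation}

Given $\cA$, let $\cA^+$ be the disjoint union of $\cA$ and a set of new
symbols $X\wedge Y$, one for each ordered pair of finite subsets of
$\cA$. The action of $A$ extends to $\cA^+$.

\begin{prop}\label{extend}
Every system on $\cA$ extends to a system on $\cA^+$ in which
$(X\wedge Y,t)$ is a meet of $X\times t$ and $Y\times t$, for all $X$,
$Y$ and $t$.
\end{prop}

\begin{proof}
a) A \emph{label} $g$ for $(X\wedge Y,t)$ is this pair together with a
triangle $(t,t',t'')$ having parent $t$. We put
\[
L_g:=(X\times t')\cup(Y\times t''),\qquad c_g:=\rho_0(X\cup Y).
\]
Let $\Pi_n:=\{1,\dots,2n+1\}$. Let $G$ be a finite set of labels whose
triangles are distinct, have index $>n$, and have their parents in
$\Pi_n$. For finite $B\subset\cA\times\Pi_n$ and $H\subset G$ define
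\begin{equation}\label{rhoprime}
\rho'(B\cup H):=\rho\Bigl(B\cup\bigcup_{g\in H}L_g\Bigr)
-\sum_{g\in H}c_g.
\end{equation}
This function is submodular, and increasing in $B$. To see that it is
increasing in $H$, let $g$ be a label as above, and let $B'$ be a finite
set lying in blocks outside its branch. Put
$B'':=B'\cup((X\cup Y)\times t)$. By submodularity, S1 and S2,
\[
\rho(L_g\mid B')\ \ge\ \rho(L_g\mid B'')
=\rho\bigl((X\cup Y)\times t'\mid B''\bigr)=c_g.
\]
The set $B$ and the sets $L_h$, $h\ne g$, do lie outside the branch of
$g$. So $\rho'$ is a polymatroid on $(\cA\times\Pi_n)\cup G$.

b) The label $g$ is a meet of $X\times t$ and $Y\times t$ for $\rho'$.
Indeed, S2 gives $\rho'(g)=\rho_0(X)+\rho_0(Y)-c_g$. By S1 and S2,
\[
\rho\bigl((X\times t)\cup L_g\bigr)
=\rho\bigl((X\times t)\cup((X\cup Y)\times t'')\bigr)=\rho_0(X)+c_g.
\]
Thus $X\times t$ spans $g$, and likewise $Y\times t$ does. By
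\eqref{meet}, two labels in $G$ for the same element span each other.

c) Let $B\subset\cA^+\times\Pi$ be finite. Choose $n$ with
$B\subset\cA^+\times\Pi_n$, and replace each new element of $B$ by a
label, subject to the conditions in a). This is possible since $\pi$
takes each value infinitely often. Define $\rho^+(B)$ by
\eqref{rhoprime}, and put $C^+(B):=C(\widetilde B)$, where
$\widetilde B$ arises by replacing each label $g$ with $L_g$.

Neither definition depends on the choices. Any two choices can each be
compared with a third, which uses triangles of much larger index. So we
may assume that both sets of labels lie in one set $G$. By b), the two
choices and their union then have the same closure for $\rho'$. Hence
they give the same value of $\rho'$, and the three sets
$\widetilde B_1$, $\widetilde B_2$, $\widetilde B_1\cup\widetilde B_2$
give the same matroid in S3. Now \eqref{same} shows that
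$C(\widetilde B_1)=C(\widetilde B_2)$.

d) Finitely many sets can be treated with a common choice of labels.
Therefore $\rho^+$ is a polymatroid, S3 holds, and the new elements are
meets. An element $\gamma\in A$ carries a choice for $B$ to a choice for
$\gamma B$, so c) gives S4. Each new block is spanned by the old block
at the same position, which gives S2.

It remains to check S1 for $Z=X\wedge Y$ and a triangle $\tau$. The
three elements $(Z,s)$, $s\in\tau$, are spanned both by $X\times\tau$
and by $Y\times\tau$. By S2, any two of them have rank
\[
2\bigl(\rho_0(X)+\rho_0(Y)-\rho_0(X\cup Y)\bigr)
=\rho(X\times\tau)+\rho(Y\times\tau)-\rho\bigl((X\cup Y)\times\tau\bigr).
\]
So these two form a meet of $X\times\tau$ and $Y\times\tau$, and they
span the third by \eqref{meet}.
\end{proof}

Iterating, and passing to the union, we obtain the following.

\begin{cor}\label{closed}
The system of Proposition~\ref{first} extends to a system on a set
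$\cA_\infty$ in which any two finite subsets have a meet for $\rho_0$.
\qed
\end{cor}

\section{Construction of the supervaluation}

We use the classical coordinatization theorems, cf.\ \cite{FF}. A
projective geometry, in which lines with only two points are allowed, is
the direct sum of its irreducible components. Two distinct points lie in
the same component iff their line has a third point. An irreducible
geometry of dimension at least $3$ is the projective space of a left
vector space $W$ over a skew field $D$. Each of its collineations is
induced by a semilinear bijection of $W$, unique up to a scalar factor.

Consider the closures of finite subsets of $\cA_\infty$ for $\rho_0$. By
Corollary~\ref{closed} and \eqref{meet}, they form a lattice on which
$\rho_0$ is modular. Call its members of rank $1$ points. Any two lines
of rank $2$ in a member of rank $3$ meet, so the points form a
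projective geometry. Projective span agrees with closure. Indeed, let
$F$ be a join of points, and let $p\ne q$ be points not below $F$, with
$p\le F\vee q$. By modularity the line $p\vee q$ meets $F$ in a point,
and we conclude by induction.

Each $\al\in A$ gives a point. We restrict attention to the subgeometry
spanned by these points, on which $A$ acts by collineations. Let $A_0$
be the set of $\al\in A$ whose point lies in the component of $1$. This
is the stabilizer of that component, hence a subgroup, and each circuit
of $I'$ is supported in one coset of $A_0$. By Lemma~\ref{blocks}, the
component contains all powers of $y_3$ and has infinite dimension. \{This
is the only use of the third line.\} So it is the projective space of a
left vector space $W$ over a skew field $D$. Choose a vector
$w_\al\in W$ representing each $\al\in A_0$.

For a finite dimensional subspace $Z\subset W$, choose a finite set
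$B\subset\cA_\infty$ whose closure corresponds to $Z$. Let $C(Z)$
consist of the elements of $C(B\times1)$ supported in $A_0$. By
\eqref{same}, this does not depend on $B$. The supports of the elements
of $C(Z)$ are the minimal dependent sets of the $w_\al$ in $W/Z$; we
call them the circuits modulo $Z$. By S3, if $Z\subset Z'$, then $C(Z)$
is contained in a subspace on $A_0$ whose set of circuits is $C(Z')$.
Eliminating monomials one at a time in that subspace, we obtain:
\begin{itemize}
\item[$(*)$] Let $Z\subset Z'$ and $f\in C(Z)$. Delete from $f$ the
terms $\al$ with $w_\al\in Z'$. If the support of the result is a
circuit modulo $Z'$, then the result lies in $C(Z')$.
\end{itemize}

\begin{lem}\label{binomial}
There are a homomorphism $\vrp:D^*\to\tT$ and elements $c_\al\in\tT$
such that, whenever $\{\al,\bt\}$ is a circuit modulo $Z$ and
$w_\al-dw_\bt\in Z$,
\[
c_\al\,\al+\ep\vrp(d)c_\bt\,\bt\ \in\ C(Z).
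\]
\end{lem}

\begin{proof}
For an independent pair $\al,\bt$ and $d\in D^*$, define
$\chi_{\al\bt}(d)\in\tT$ by
\[
\al+\ep\chi_{\al\bt}(d)\,\bt\ \in\ C(\langle w_\al-dw_\bt\rangle).
\]
Let $\al,\bt,\gamma$ be independent. Modulo
$\langle w_\al-dw_\bt,\,w_\bt-d'w_\gamma\rangle$ any two of them form a
circuit, and $w_\al\equiv dd'w_\gamma$. By $(*)$ and elimination of
$\bt$,
\begin{equation}\label{cocycle}
\chi_{\al\gamma}(dd')=\chi_{\al\bt}(d)\,\chi_{\bt\gamma}(d').
\end{equation}
Put $\chi_{\al\bt}:=\chi_{\al\bt}(1)$. Taking $d=1$ or $d'=1$, we see
that the function $\chi_{\al\bt}(\cdot)/\chi_{\al\bt}$ is the same for
the pairs $(\al,\bt)$, $(\al,\gamma)$ and $(\bt,\gamma)$. The rank being
infinite, it is the same for all independent pairs. Call it $\vrp$. By
\eqref{cocycle} it is a homomorphism.

Put $c_\bt:=\chi_{1\gamma}\chi_{\gamma\bt}$, for any $\gamma$ not
spanned by $1,\bt$. By \eqref{cocycle}, the value is unchanged if
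$\gamma$ is replaced by some $\gamma'$ not spanned by $1,\bt,\gamma$.
Hence it does not depend on $\gamma$. For an independent pair $\al,\bt$,
choosing $\gamma$ not spanned by $1,\al,\bt$ gives
$c_\bt=c_\al\chi_{\al\bt}$. Together with $(*)$, this proves the claim
when $w_\al,w_\bt$ are independent.

Otherwise $w_\al=dw_\bt$, and some $\al+\ep\lambda\bt$ lies in $C(0)$.
Choose $\gamma$ independent of $\bt$, and eliminate $\bt$ modulo
$\langle w_\bt-w_\gamma\rangle=\langle w_\al-dw_\gamma\rangle$. This
gives $\lambda\chi_{\bt\gamma}=\chi_{\al\gamma}(d)$, i.e.,
$\lambda=\vrp(d)c_\bt/c_\al$. Now apply $(*)$.
\end{proof}

\begin{prop}\label{superval}
With $\vrp(0):=0$, the map $\vrp$ is a supervaluation on $D$. If
$\sum d_\al w_\al\in Z$ is a relation of minimal nonempty support, then
\begin{equation}\label{circuits}
\sum\vrp(d_\al)c_\al\,\al\ \in\ C(Z).
\end{equation}
\end{prop}

\begin{proof}
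Let $f\in C(Z)$ have the support of the relation, and let $\al\ne\bt$
belong to it. Adjoin to $Z$ the other vectors of the relation. Then
$(*)$ and Lemma~\ref{binomial} give
\[
\frac{f_\bt}{f_\al}
=\ep\vrp(-1)\,\frac{\vrp(d_\bt)c_\bt}{\vrp(d_\al)c_\al}.
\]
Apply this to $Z=\langle w_\al+w_\bt+w_\gamma\rangle$, with
$\al,\bt,\gamma$ independent, and multiply the three cyclic ratios. We
get $(\ep\vrp(-1))^3=1$. Since also $(\ep\vrp(-1))^2=1$, we have
$\vrp(-1)=\ep$, and \eqref{circuits} follows.

It remains to prove that $1+\vrp(d)\gs\vrp(1+d)$. This is trivial for
$d=0,-1$. Otherwise take $\al,\bt,\gamma$ independent, and put
\[
Z:=\langle-w_\al+w_\bt+w_\gamma\rangle,\qquad
Z':=Z+\langle dw_\bt-w_\gamma\rangle.
\]
By \eqref{circuits},
\[
\ep c_\al\,\al+c_\bt\,\bt+c_\gamma\,\gamma\in C(Z),\qquad
\vrp(d)c_\bt\,\bt+\ep c_\gamma\,\gamma\in C(Z').
\]
Both vectors lie in a subspace whose set of circuits is $C(Z')$.
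Eliminating $\gamma$ there gives $\ep c_\al\,\al+h\bt$, with
$c_\bt+\vrp(d)c_\bt\gs h$. But $-w_\al+(1+d)w_\bt\in Z'$ is a relation
of minimal support. So \eqref{circuits} forces $h=\vrp(1+d)c_\bt$.
\end{proof}

We now have a linear model of $I'$, but the monomials act on it only by
collineations. We turn these into commuting linear maps by enlarging
$D$.

For $\gamma\in A_0$, let $E_\gamma$ consist of $0$ and the semilinear
bijections of $W$ that induce the collineation $\gamma$. Then $E_1=D$,
and $E_\gamma=Dg$ for any nonzero $g\in E_\gamma$. Composition makes
$E:=\bigoplus_{\gamma\in A_0}E_\gamma$ a crossed product of $D$ with the
free abelian group $A_0$. This is an iterated skew Laurent extension of
$D$. Hence it is a Noetherian domain and has a skew field of fractions
$D'$, cf.\ \cite[Chapters~1,~2]{McR}. \{Polyhedral invariants of modules
over such rings were introduced in \cite{BrG}.\}

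\begin{lem}\label{gauss}
The supervaluation $\vrp$ extends to $D'$ in such a way that
\begin{equation}\label{phig}
\vrp(g)=\vrp(e_\al)\,c_{\gamma\al}/c_\al\qquad\text{whenever }
0\ne g\in E_\gamma,\quad g(w_\al)=e_\al w_{\gamma\al}.
\end{equation}
\end{lem}

\begin{proof}
Let $\sigma$ be the automorphism of $D$ belonging to $g$. By S4 we have
$\gamma C(Z)=C(gZ)$. For $Z=\langle w_\al-dw_\bt\rangle$, with $\al,\bt$
independent, this reads
\[
\vrp(d)\,\frac{c_\bt}{c_\al}
=\vrp(\sigma d)\,
\frac{\vrp(e_\bt)c_{\gamma\bt}}{\vrp(e_\al)c_{\gamma\al}}.
\]
The case $d=1$ shows that the right side of \eqref{phig} does not depend
on $\al$. Then $\vrp\circ\sigma=\vrp$. If $g'\in E_{\gamma'}$ has the
factors $e'_\al$, then $gg'$ has the factors
$\sigma(e_\al')e_{\gamma'\al}$. Hence \eqref{phig} defines a
multiplicative map on the homogeneous elements of $E$, extending $\vrp$.
It obeys the rule for sums on each $E_\gamma=Dg$.

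Choose a total group ordering of $A_0$. For $b=\sum b_\gamma\ne0$, let
$\gamma$ be the largest index at which $\nu\vrp(b_\gamma)$ is maximal,
and put $\vrp(b):=\vrp(b_\gamma)$. Clearly $\nu\vrp(b+b')$ is at most
the larger of $\nu\vrp(b)$ and $\nu\vrp(b')$. If
$\nu\vrp(b')<\nu\vrp(b)$, then $b$ and $b+b'$ attain their maximum at
the same indices, with the same values of $\vrp$. This proves the rule
for sums.

Let $\gamma,\gamma'$ be the indices selected for $b,b'$. A product
$b_\delta b'_{\delta'}$ can attain the value $\nu(\vrp(b)\vrp(b'))$ only
if $\delta\le\gamma$ and $\delta'\le\gamma'$, and none exceeds it. So in
degrees $\ge\gamma\gamma'$ only $b_\gamma b'_{\gamma'}$ attains it.
Hence $\vrp(bb')=\vrp(b)\vrp(b')$.

Finally, $\vrp$ extends to the group of fractions of $E\setminus\{0\}$
by $\vrp(b^{-1}b'):=\vrp(b)^{-1}\vrp(b')$. The rule for sums follows by
taking common denominators.
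\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, sufficiency]
Let $W':=D'\otimes_DW$. For $\gamma\in A_0$ and $0\ne g\in E_\gamma$ put
\[
\gamma\cdot(b\otimes w):=bg^{-1}\otimes g(w).
\]
This is well defined, since $gdg^{-1}=\sigma(d)$ for $d\in D$. It is
left $D'$-linear, and it does not change when $g$ is replaced by $dg$.
Consequently $\gamma\cdot(\gamma'\cdot\xi)=(\gamma\gamma')\cdot\xi$, and
$W'$ is a module over $D'[A_0]$.

Let $\ga_0$ be the annihilator of $1\otimes w_1$. We have
$\gamma\cdot(1\otimes w_1)=k_\gamma\otimes w_\gamma$ with
$k_\gamma=g^{-1}e_1$, and $\vrp(k_\gamma)=c_1/c_\gamma$ by \eqref{phig}.
Extension of scalars preserves linear independence. So the elements of
minimal support in $\ga_0$ are the left multiples of the elements
$\sum d_\al k_\al^{-1}\al$, where $\sum d_\al w_\al=0$ is a minimal
relation over $D$. Their images under $\vrp$ are proportional to
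$\sum\vrp(d_\al)c_\al\,\al$. By \eqref{circuits} for $Z=0$, these are
the circuits of $I'$ supported in $A_0$.

The left ideal $D'[A]\ga_0$ is the direct sum of the translates of
$\ga_0$, one for each coset of $A_0$. Therefore it realizes $I'$, and
its intersection with $D'[\Gamma]$ realizes $I$.
\end{proof}

\section{Bergman fans and commuting linear forms}

The \textbf{variety} of a tropical ideal is the intersection of the
corner loci of its elements. We regard it as a subset of $\R^n$, by
applying $-\log$; its maximal cells carry multiplicities \cite{MR2}. For
a finite loopless matroid $M$, let $\mathcal B(M)$ be its Bergman fan,
with all weights equal to $1$. The Bergman fan of a direct sum is the
product of the Bergman fans.

We use a theorem of Anderson \cite{An}, which extends the argument of
\cite{DR}: \emph{$\mathcal B(M)$ is the variety of a tropical ideal iff
$M$ has a $d$-th symmetric power for every $d$.} Here a $d$-th symmetric
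power of a matroid of rank $r$ is a sequence $M=M_1,\dots,M_d$, where
$M_i$ is a matroid of rank $\binom{r+i-1}{i}$ on the monomials of degree
$i$, and multiplication by any variable identifies $M_i$ with a
restriction of $M_{i+1}$. \{Anderson allows the $M_i$ to be valuated;
one may pass to the underlying matroids.\}

\begin{defn}
A matroid $M$ of rank $r$ is \textbf{represented by commuting forms}
over a skew field $D$ if it is the matroid of left linear dependence of
a family of pairwise commuting linear forms
$\ell_e\in D[\lambda_1,\dots,\lambda_r]$.
\end{defn}

The variables are central, but the coefficients need not commute. Up to
transposition, the condition says that they form a Manin matrix
\cite{CFR}.

\begin{thm}\label{bergman}
For a finite loopless matroid $M$ the following are equivalent.
\begin{enumerate}
\item[(i)] $\mathcal B(M)\times\mathcal B(U_{2,3})^3$ is the variety of
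a tropical ideal.
\item[(ii)] $M$ is represented by commuting forms over some skew field.
\item[(iii)] $\mathcal B(M)\times\mathcal B(M')$ is the variety of a
tropical ideal for every loopless regular matroid $M'$.
\end{enumerate}
\end{thm}

\begin{proof}
(i)$\Rightarrow$(ii): Let $x_e$ be the variables of $M$, and
$a_k,b_k,c_k$ those of the $k$-th line. By Anderson's theorem and
K\"onig's lemma, the direct sum of the four matroids has an infinite
compatible sequence of symmetric powers. Clearing denominators, and
taking the direct sum over all degrees, we obtain a translation
invariant matroid on the Laurent monomials in all the variables.

Fix a basis $B$ of $M$. Using the circuits of degree one repeatedly, we
see that each monomial in the $x_e$ with nonnegative exponents is
spanned by the monomials of the same degree in the $x_b$, $b\in B$.
Likewise the monomials in the $x_b,a_k,b_k$ span each symmetric power,
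so they are independent by the rank condition. Put
$\Gamma:=\langle x_e\rangle$, $y_k:=b_k/a_k$ and $z_k:=c_k/a_k$. It
follows that the translates of $\Gamma$ by monomials in $y_1,y_2,y_3$
are independent. Thus FS1 and FS2 hold.

By Theorem~\ref{main} in the Boolean case, the matroid on $\Gamma$ is
realized by a left ideal $\ga\subset D[\Gamma]$. The image of the
polynomial ring $D[x_e]$ in $D[\Gamma]/\ga$ has the monomials in the
$x_b$ as a basis. So it is the free left module $D[x_b:b\in B]$ of rank
one. Multiplication by $x_e$ is an endomorphism of this module, hence is
right multiplication by its value at $1$, a linear form $\ell_e$. These
endomorphisms commute, so the $\ell_e$ commute, and they represent $M$.

(ii)$\Rightarrow$(iii): Representing $M'$ over the prime field of $D$ in
new variables, we represent $M\oplus M'$ by commuting forms. So it
suffices to construct symmetric powers from commuting forms $\ell_e$.
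Let $M_i$ be the matroid of the products of $i$ of them. Each variable
is a left combination $\lambda_s=\sum d_e\ell_e$, and for such a product
$\mu$ we have $\lambda_s\mu=\sum d_e\ell_e\mu$. By induction the
products span all forms of degree $i$, so $M_i$ has the required rank.
Right multiplication by $\ell_e$ is injective and left linear, so it
identifies $M_i$ with a restriction of $M_{i+1}$.

(iii)$\Rightarrow$(i): Direct sums of copies of $U_{2,3}$ are regular.
\end{proof}

\begin{cor}
If $M$ is not representable over a skew field, then
$\mathcal B(M)\times\mathcal B(U_{2,3})^3$ is not the variety of a
tropical ideal.\qed
\end{cor}

\section{The Brunn--Minkowski inequality and the Hodge index theorem}

In this section $\Gamma=\Z^n$, and $D$ is a skew field whose center $K$
is infinite. This is no restriction for Boolean ideals, since we may
adjoin a central variable to $D$.

Let $N=D[\Gamma]/\ga$, with generator $e$. For a bounded set
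$X\subset\R^n$, let $N(X)$ be the $D$-span of the elements $\gamma e$,
$\gamma\in X\cap\Gamma$. For a lattice polytope $P$, the sum
$\bigoplus_mN(mP)$ is a finitely generated graded module over a
polynomial ring over $D$. So $\dim N(mP)$ is eventually a polynomial in
$m$. Its degree $d$ is the same for all $n$-dimensional $P$, and is
called the \textbf{dimension} of $N$. We put
\[
\vol_N(P):=\lim_{m\to\infty}m^{-d}\dim N(mP).
\]
We call $N$ \textbf{critical} if all its proper quotients have smaller
dimension. Since $D[\Gamma]$ is Noetherian, $N$ has a critical quotient
of the same dimension.

Over a field, a critical $N$ is a domain, and the following inequality
is due to Khovanskii and Teissier. We adapt its proof by Okounkov bodies
\cite{KK,LM}. That proof multiplies elements of $N$, which is not
possible here. Instead we expand at the generic point of a Noether
normalization, where the fiber of $N$ is a simple module.

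\begin{thm}\label{BM}
If $N$ is critical of dimension $d\ge1$, then all $n$-dimensional
lattice polytopes $P,Q$ satisfy
\[
\vol_N(P+Q)^{1/d}\ \ge\ \vol_N(P)^{1/d}+\vol_N(Q)^{1/d}.
\]
\end{thm}

\begin{proof}
a) After dilating both polytopes and translating, we may assume that $0$
is interior to $Q$, and that each lattice point of $mQ$ is a sum of $m$
lattice points of $Q$. Then $\widehat N:=\bigoplus_mN(mQ)$ is a cyclic
graded module over $D[T_q:q\in Q\cap\Gamma]$, on which $T_0$ is
injective.

Any finitely generated graded $D[T]$-module has a finite filtration in
each factor of which all nonzero homogeneous elements have the same
prime annihilator in $K[T]$. \{Take the submodule generated by a nonzero
homogeneous element with maximal annihilator, and repeat in the
quotient.\} As $K$ is infinite, a general $K$-linear form therefore has
a finite dimensional kernel, and dividing by it lowers the degree of the
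Hilbert polynomial. Hence $\widehat N$ is finitely generated over
$D[T_0,f_1,\dots,f_d]$ for suitable $K$-linear forms $f_i$.

Now put $T_0=1$, and view the $f_i$ as $K$-linear combinations of the
lattice points of $Q$. Then $N$ is finitely generated over the
polynomial ring $D[f]$. Its rank is
\[
\delta=d!\,\vol_N(Q)>0.
\]
The torsion of $N$ over $D[f]$ is a $D[\Gamma]$-submodule, and the
quotient by it has dimension $d$. As $N$ is critical, it is torsion
free. For the same reason, every proper quotient of $N$ is torsion. So
the $\delta$-dimensional space $F:=D(f)\otimes_{D[f]}N$ over the skew
field $D(f)$ has no nonzero proper $\Gamma$-stable subspace.

b) Let $D_1:=D(\tau_1,\dots,\tau_d)$, with central variables $\tau_i$.
Put $N_1:=D_1\otimes_DN$, $t_i:=f_i-\tau_i$, and
$\gm:=(t_1,\dots,t_d)\subset D_1[t]$. Then $N_1/\gm N_1\cong F$.

Since $D[f]$ is a Noetherian domain, there are free modules
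$L'\subset N\subset L''$ of rank $\delta$. The two quotients are
torsion. After extension to $D_1$ they therefore vanish modulo $\gm$,
and hence modulo each $\gm^k$. So the induced maps
\[
L'_1/\gm^kL'_1\longrightarrow N_1/\gm^kN_1
\longrightarrow L''_1/\gm^kL''_1
\]
are surjective. They are bijective, since the outer terms have the same
finite dimension.

View $N_1$ inside $L''_1=D_1[t]^\delta$, and order $\N^d$ by degree and
then lexicographically. Each nonzero $a\in N_1$ has a lowest term
$t^uc$, with $u\in\N^d$ and $0\ne c\in F$. Each $\gamma\in\Gamma$ acts
$D_1[t]$-linearly on $N_1/\gm^kN_1=(D_1[t]/\gm^k)^\delta$. So the lowest
term of $\gamma a$ is $t^u\gamma c$.

c) Let $F_u(X)\subset F$ consist of $0$ and all $c$ such that $t^uc$ is
the lowest term of an element of $D_1\otimes N(X)$. These are subspaces,
and $\sum_u\dim F_u(X)=\dim N(X)$. Put $O(X):=\{u:F_u(X)\ne0\}$.

Let $Y:=[-\delta,\delta]^n$. For any nonzero $c\in F$, the elements
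$\gamma c$, $\gamma\in Y\cap\Gamma$, span $F$. Indeed, the spans
belonging to the cubes $[-k,k]^n$ increase strictly until they are
$\Gamma$-stable. Thus $F_u(X+Y)=F$ for $u\in O(X)$, and
\[
\dim N(X)\ \le\ \delta\,|O(X)|\ \le\ \dim N(X+Y).
\]
For a fixed $k$, the set $mP+Y$ lies in a lattice translate of $(m+k)P$.
Therefore $\delta\,|O(mP)|/m^d\to\vol_N(P)$, and likewise for $P+Q$.

Each $t_i$ is a central linear combination of lattice points of $Q$.
Hence
\[
O(mP)+\{u\in\N^d:|u|\le m\}\ \subset\ O(mP+mQ).
\]
With $\Delta_d$ the standard simplex in $\R^d$, this implies
\[
O(mP)+[0,1)^d+(m-d)\Delta_d\ \subset\ O(mP+mQ)+[0,1)^d.
\]
The classical Brunn--Minkowski inequality now gives
\[
|O(mP+mQ)|^{1/d}\ \ge\ |O(mP)|^{1/d}+(m-d)(d!)^{-1/d}.
\]
Multiply by $\delta^{1/d}/m$ and let $m\to\infty$.
\end{proof}

Let $\Sigma$ be a rational fan in $\R^n$ of pure dimension $d\ge1$, with
positive balanced weights. We call $\Sigma$ \textbf{uniquely balanced}
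if every balanced real weighting of a subdivision of $\Sigma$ is
proportional to the given one. Let $X$ be a smooth projective toric
variety whose fan contains a subdivision of $\Sigma$. By \cite{FS},
intersection with the orbit closures $V(\sigma)$ identifies
$A_d(X)_{\mathbb Q}$ with the space of balanced rational weightings of
the $d$-dimensional cones. Thus $\Sigma$ defines a class $[\Sigma]$.

\begin{thm}\label{hodge}
Assume that $\Sigma$ is uniquely balanced, and that its support is the
variety of a Boolean tropical ideal admitting free sums. Then the
function $L\mapsto(L^d\cdot[\Sigma])^{1/d}$ is concave on the ample cone
of $X$. In particular, if $d=2$, the form
$(L,L')\mapsto L\cdot L'\cdot[\Sigma]$ has exactly one positive
eigenvalue.
\end{thm}

\begin{proof}
By Theorem~\ref{main}, the ideal is realized by some
$\ga\subset D[\Gamma]$. The module $D[\Gamma]/\ga$ has dimension $d$,
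since a tropical ideal has the dimension of its variety
\cite[Theorem~4.3]{MR2}. Let $N=D[\Gamma]e$ be a critical quotient of
dimension $d$. Tropical ideals have finite tropical bases
\cite[\S5]{MR1}, so the support of $\Sigma$ is cut out by finitely many
elements $h_i\in\ga$. We may refine the fan of $X$, because pullbacks of
ample classes are limits of ample classes. So we assume that it refines
the normal fans of the Newton polytopes of the $h_i$. We take $X$ over
$K$.

The modules $N_\sigma:=D[\sigma^\vee\cap\Gamma]e$ form a coherent
quotient $\cF$ of $\cO_X\otimes_KD$. Serre's finiteness and vanishing
theorems hold for coherent modules over this sheaf, with dimensions
taken over $D$. \{Their proofs use only that polynomial rings over $D$
are Noetherian, and the cohomology of the sheaves $\cO(m)$.\} Thus
$\mathcal E\mapsto\chi(\cF\otimes\mathcal E)$ is an additive function on
vector bundles, and for an ample polytope $P$ its value on $L_P^m$ is
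$\dim N(mP)$ for large $m$.

By the Chern character isomorphism and duality on $X$, there are classes
$\theta_i\in A_i(X)_{\mathbb Q}$ with
$\chi(\cF\otimes\mathcal E)=\sum_i\operatorname{ch}_i(\mathcal E)\cdot\theta_i$.
Powers of ample classes span $A^i(X)_{\mathbb Q}$. Hence $\theta_i=0$
for $i>d$, and
\begin{equation}\label{degree}
L_P^d\cdot\theta_d=d!\,\vol_N(P).
\end{equation}
For a $d$-dimensional cone $\sigma$, it follows that
$[V(\sigma)]\cdot\theta_d$ is the Euler characteristic of $\cF$ tensored
with the Koszul complex of the $d$ boundary divisors through
$V(\sigma)$.

Suppose that $\sigma$ is not contained in the support of $\Sigma$. Then
some $h_i$ has a single minimal term on the relative interior of
$\sigma$, and we normalize this term to be $1$. Let
$\sigma'\supset\sigma$ be a maximal cone, and let $\gp$ be the ideal of
$V(\sigma)$ in its chart. All other monomials of $h_i$ lie in $\gp$.
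Since $h_ie=0$, we get $N_{\sigma'}=\gp N_{\sigma'}$. So the $\gp$-adic
completion of $N_{\sigma'}$ is zero. Completion at a centrally generated
ideal of a Noetherian ring is exact on finitely generated modules, by
the Artin--Rees lemma. The Koszul homology is killed by $\gp$, so it
equals its completion, and therefore vanishes. Hence
$[V(\sigma)]\cdot\theta_d=0$.

Thus $\theta_d$ is a balanced weighting supported on $\Sigma$, and so is
a multiple of $[\Sigma]$. The factor is positive by \eqref{degree}. Now
Theorem~\ref{BM} gives concavity. Finally, a quadratic form whose square
root is positive and concave on an open convex cone has exactly one
positive eigenvalue.
\end{proof}

Babaee and Huh \cite{BH} constructed a two dimensional fan in $\R^4$,
with positive balanced weights, whose intersection form has more than
one positive eigenvalue. It is connected in codimension one, and at each
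ray the balancing condition determines the adjacent weights up to a
common factor. So it is uniquely balanced.

\begin{cor}
The support of the Babaee--Huh fan is not the variety of any Boolean
tropical ideal admitting free sums. Equivalently, it is not the
tropicalization of a left ideal over any trivially valued skew field.
\qed
\end{cor}

\begin{thebibliography}{BGI+}

\bibitem[An]{An} N.~Anderson, \emph{Matroid products in tropical
geometry}, Res. Math. Sci. \textbf{11} (2024), Paper~38.

\bibitem[AR]{AR} N.~Anderson and F.~Rinc\'on, \emph{Paving tropical
ideals}, J. Algebraic Combin. \textbf{56} (2022).

\bibitem[BH]{BH} F.~Babaee and J.~Huh, \emph{A tropical approach to a
generalized Hodge conjecture for positive currents}, Duke Math. J.
\textbf{166} (2017), 2749--2813.

\bibitem[BGI+]{BG+} K.~B\'erczi, B.~Geh\'er, A.~Imolay, L.~Lov\'asz,
C.~Padr\'o, and T.~Schwarcz, \emph{Interaction between
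skew-representability, tensor products, extension properties, and rank
inequalities}, arXiv:2507.10709.

\bibitem[BG]{BrG} C.~J.~B.~Brookes and J.~R.~J.~Groves, \emph{Modules
over crossed products of a division ring by a free abelian group I},
J. Algebra \textbf{229} (2000), 25--54.

\bibitem[CFR]{CFR} A.~Chervov, G.~Falqui, and V.~Rubtsov,
\emph{Algebraic properties of Manin matrices 1}, Adv. in Appl. Math.
\textbf{43} (2009), 239--315.

\bibitem[DR]{DR} J.~Draisma and F.~Rinc\'on, \emph{Tropical ideals do
not realise all Bergman fans}, Res. Math. Sci. \textbf{8} (2021),
Paper~44.

\bibitem[DW]{DW} A.~Dress and W.~Wenzel, \emph{Valuated matroids},
Adv. Math. \textbf{93} (1992), 214--250.

\bibitem[FF]{FF} C.-A.~Faure and A.~Fr\"olicher, \emph{Modern Projective
Geometry}, Kluwer, 2000.

\bibitem[FS]{FS} W.~Fulton and B.~Sturmfels, \emph{Intersection theory
on toric varieties}, Topology \textbf{36} (1997), 335--353.

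\bibitem[GG]{GG} J.~Giansiracusa and N.~Giansiracusa, \emph{Equations of
tropical varieties}, Duke Math. J. \textbf{165} (2016), 3379--3433.

\bibitem[IKR]{IKR} Z.~Izhakian, M.~Knebusch, and L.~Rowen,
\emph{Supertropical semirings and supervaluations}, J. Pure Appl.
Algebra \textbf{215} (2011), 2431--2463; arXiv:1003.1101.

\bibitem[KK]{KK} K.~Kaveh and A.~G.~Khovanskii, \emph{Newton--Okounkov
bodies, semigroups of integral points, graded algebras and intersection
theory}, Ann. of Math. \textbf{176} (2012), 925--978.

\bibitem[LV]{LV} M.~Las Vergnas, \emph{On products of matroids},
Discrete Math. \textbf{36} (1981), 49--55.

\bibitem[LM]{LM} R.~Lazarsfeld and M.~Musta\c{t}\u{a}, \emph{Convex
bodies associated to linear series}, Ann. Sci. \'Ec. Norm. Sup\'er.
\textbf{42} (2009), 783--835.

\bibitem[MR1]{MR1} D.~Maclagan and F.~Rinc\'on, \emph{Tropical ideals},
Compos. Math. \textbf{154} (2018), 640--670.

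\bibitem[MR2]{MR2} D.~Maclagan and F.~Rinc\'on, \emph{Varieties of
tropical ideals are balanced}, Adv. Math. \textbf{410} (2022), 108713.

\bibitem[McR]{McR} J.~C.~McConnell and J.~C.~Robson,
\emph{Noncommutative Noetherian Rings}, Amer. Math. Soc., 2001.

\bibitem[MT]{MT} K.~Murota and A.~Tamura, \emph{On circuit valuation of
matroids}, Adv. in Appl. Math. \textbf{26} (2001), 192--225.

\end{thebibliography}

\end{document}
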